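\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cb}{Cb}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\U}{U}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathfrak{M}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to
0pt{\mathchardef\nn="0236\hss$#1\nn$\kern1.4\wd0\hss}\hbox
to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
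\def\nind{\mathop{\mathpalette\Notind{}}}

\begin{document}

\title{Ampleness, rank and curve graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model theory, ampleness, trivial forking, curve graph}
\subjclass{03C45, 57K20}

\begin{abstract}
An $n$-ample superstable theory with trivial forking has Lascar rank at
least $\omega^n$. Thus the free $n$-dimensional pseudospace has the
least possible rank, and no trivial theory of that rank is
$(n+1)$-ample. We also compute the degree of ampleness of the curve
graph of every orientable surface of finite type. All positive degrees
occur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hrushovski's strongly minimal set \cite{Hr} is not $1$-based, but its
forking is too simple to allow an infinite field. Pillay \cite{Pi00} and
Evans \cite{Ev} graded the distance between these two situations by the
notion of $n$-ampleness. A theory is $1$-ample when it is not $1$-based,
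and $2$-ample when it is not CM-trivial, while infinite stable fields
are $n$-ample for all $n$.

Building on \cite{BP}, Baudisch, Martin-Pizarro and Ziegler \cite{BMZ},
and independently Tent \cite{Te}, proved that the levels are distinct:
the theory $\mathrm{PS}_N$ of the free $N$-dimensional pseudospace is
$N$-ample and not $(N+1)$-ample. It is $\omega$-stable of rank
$\omega^N$ and has trivial forking. Bounds for the ampleness of other
right-angled buildings were given in \cite{BMZ2}. In these articles the
upper bound rests on a detailed analysis of the particular structure.
For non-trivial forking, M\"uller and Tent \cite{MT} constructed an
almost strongly minimal theory which is $2$-ample and not $3$-ample.

Our first aim is to show that the upper bound for $\mathrm{PS}_N$ is an
instance of a general law. \emph{No trivial superstable theory of Lascar
rank below $\omega^{N+1}$ is $(N+1)$-ample} (Corollary \ref{C:rank}).
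Hence $\omega^N$ is exactly the least rank of a trivial $N$-ample
theory. For $N=0$ we recover the known fact that trivial theories of
finite rank are $1$-based. That fact only needs locally modular regular
types, but we show by an example that this weaker hypothesis is
insufficient for $N=1$. The tightness statement in
\cite[Theorem 8.4]{BMZ} has a general counterpart too, for every
$n\leq N$. For $n=N$ it gives finite rank, where \cite{BMZ} obtains
almost internality to types of rank $1$ in the pseudospace.

Our second aim is to locate a classical family of structures in the
hierarchy. Disarlo, Koberda and de la Nuez Gonz\'alez \cite{DKN} showed
that the curve graph of the orientable surface of genus $g$ with $p$
punctures is $\omega$-stable of Morley rank $\omega^{3g-3+p}$; see
\cite{MKT} for the Farey graph. We prove in Theorem \ref{T:curves} that,
whenever $3g-3+p\geq 1$, \emph{this graph is $d$-ample and not
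$(d+1)$-ample}, where
\begin{equation}\label{E:d}\tag{$*$}
d=\begin{cases}
p-3&\text{if } g=0,\\
p-1&\text{if } g=1\text{ and }p\geq 3,\\
2g-1&\text{if } p=0,\\
2g-2+p&\text{otherwise.}
\end{cases}
\end{equation}
In particular, the curve graphs of punctured spheres witness the
strictness of the hierarchy, each with the least rank that trivial
forking allows.

Sections \ref{S:chains} and \ref{S:rank} use only stability theory.
Working modulo types of small rank, as we do there, is a standard device;
its relation to ampleness is studied by Palac\'in and Wagner \cite{PW}.
The topological results needed afterwards are listed in Section
\ref{S:domains}.

\section{Ample chains}\label{S:chains}

Our reference for stability theory is \cite{Pi96}. We work in a large
saturated model of $T^{\mathrm{eq}}$, where $T$ is stable. Thus models
and algebraic closures include imaginaries. By $\cb(a/A)$ we mean the
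canonical base of $\stp(a/A)$.

\begin{fact}[{\cite[Fact 2.1]{BMZ}}]\label{F:inter}
If $\acl(B)\cap\acl(C)=\acl(A)$ and $E\ind_A BC$, then
$\acl(EB)\cap\acl(EC)=\acl(EA)$.
\end{fact}

\begin{definition}\label{D:chain}
Let $n\geq1$. The tuples $a_0,\ldots,a_n$ form a \emph{chain} over $D$
if
\begin{enumerate}
\item $\acl(Da_0\ldots a_i)\cap\acl(Da_0\ldots a_{i-1}a_{i+1})
=\acl(Da_0\ldots a_{i-1})$ for $0\leq i<n$,
\item $a_{i+1}\ind_{Da_i}a_0\ldots a_{i-1}$ for $1\leq i<n$.
\end{enumerate}
The chain is \emph{ample} if $a_n\nind_Da_0$. The theory is
\emph{$n$-ample} if it has such an ample chain. It is \emph{$n$-tight}
with respect to a family of types $\Sigma$ if $\cb(a_n/Da_0)$ is almost
$\Sigma$-internal over $Da_1$ for every chain $a_0,\ldots,a_n$ over any
$D$.
\end{definition}

It makes no difference whether the tuples are real or imaginary, and an
$(n+1)$-ample theory is $n$-ample \cite[Section 2]{BMZ}. In an ample
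chain we may replace $a_n$ by a finite subtuple which forks with $a_0$.
We write $a_{\neq i}$ for the tuple of all $a_j$ with $j\neq i$, and
likewise for other sequences.

\begin{lemma}\label{L:chain}
Let $a_0,\ldots,a_n$ be a chain over $D$.
\begin{enumerate}[(a)]
\item $a_0\ldots a_{i-1}\ind_{Da_i}a_{i+1}\ldots a_n$ for all $i$.
\item $\acl(Da_i)\cap\acl(Da_{\neq i})=\acl(D)$ for $i<n$.
\item If $n\geq2$, then $a_1,\ldots,a_n$ is a chain over $Da_0$.
\item It is a chain over every $E\supset D$ with
$E\ind_Da_0\ldots a_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (2) by transitivity, part (c) is immediate, and
part (d) follows from Fact \ref{F:inter}.

We prove (b) by induction on $i$. Let $e$ lie in the intersection. By
(a) it is algebraic over $Da_0\ldots a_{i-1}a_{i+1}$, and so, by (1),
over $Da_0\ldots a_{i-1}$. This settles the case $i=0$. For $i>0$,
condition (2) gives $e\in\acl(Da_{i-1})$. As $e\in\acl(Da_i)$, the
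induction hypothesis applies.
\end{proof}

\section{Trivial forking and rank}\label{S:rank}

In this section $T$ is superstable. An \emph{a-model} is a model which
realises all strong types over its finite subsets. We need the following
standard properties of regular types, see \cite{Pi96}.

\begin{fact}\label{F:regular}
Let $M$ be an a-model, and let $\mathcal P$ be a set of representatives
for the non-orthogonality classes of regular types over $M$.
\begin{enumerate}
\item Two realisations of a regular type over $M$ which fork with each
other over $M$ fork with the same sets over $M$.
\item For every finite tuple $a$ there is a finite $M$-independent tuple
$\bar x$ of realisations of types in $\mathcal P$ such that $a$ and
$\bar x$ fork with the same sets over $M$. In particular, a stationary
type of a finite tuple is non-orthogonal to only finitely many classes
of regular types.
\item One can choose $\mathcal P$ so that each of its members has Lascar
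rank of the form $\omega^\beta$.
\end{enumerate}
\end{fact}

A regular type is \emph{trivial} if pairwise independent realisations of
it are independent. This depends only on its non-orthogonality class.
The theory is \emph{trivial} if the same holds for arbitrary tuples over
arbitrary sets. For superstable $T$, this is equivalent to the
triviality of all regular types \cite[Proposition 2]{Go}.

\begin{lemma}\label{L:common}
Let $T$ be trivial, and let $M$ and $\mathcal P$ be as above. If $a$ is
finite and $a\nind_MB$, then there is a realisation $x$ of a type in
$\mathcal P$ such that every realisation of $\stp(x/Ma)$ forks over $M$
both with $a$ and with $B$.
\end{lemma}

\begin{proof}
We may assume that $B$ is finite. Choose $\bar x$ for $a$ and $\bar y$
for $B$ as in Fact \ref{F:regular}(2). Then $\bar x\nind_M\bar y$. By
orthogonality and triviality, some coordinate $x$ of $\bar x$ forks with
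a coordinate of $\bar y$ of the same type $q$. Hence $x$ forks with $a$
and with $B$.

Forking over $M$ is an equivalence relation on the realisations of $q$.
Every realisation of $\stp(x/Ma)$ forks with $a$, hence with $\bar x$,
hence with a coordinate of $\bar x$ realising $q$. So these realisations
fall into finitely many classes. By considering a Morley sequence, we
see that any two of them which are independent over $Ma$ lie in the same
class. Comparing two arbitrary ones with a third, independent from both,
shows that there is only one class. Therefore they all fork with $B$.
\end{proof}

By the Lascar inequalities, a finite tuple of elements of rank less than
$\omega^\alpha$ over $B$ again has rank less than $\omega^\alpha$ over
$B$. Moreover, adding such elements to $B$ does not change the class of
all such elements.

\begin{lemma}\label{L:based}
Let $T$ be trivial, $D\subset B$, and let $a$ be finite with
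$\U(a/D)<\omega^{\alpha+1}$. Then $a\ind_EB$, where
\[E=\{e\in\acl(Da)\mid\U(e/B)<\omega^\alpha\}.\]
\end{lemma}

\begin{proof}
The set $E$ is algebraically closed and contains $D$. We may assume that
$E\subset B$. Suppose that $a\nind_EB$, and take an a-model $M\supset E$
with $M\ind_EaB$. Then $a\nind_MB$. Lemma \ref{L:common} gives an
element $x$ of some rank $\omega^\beta$ over $M$. Since
\[\omega^\beta\leq\U(x/Ma)\oplus\U(a/M)\quad\text{and}\quad
\U(x/Ma)<\omega^\beta,\]
we have $\beta\leq\alpha$. Every realisation of $\stp(x/Ma)$ therefore
has rank less than $\omega^\alpha$ over $MB$. Pick $e$ in
$\cb(x/Ma)\setminus M$. It is definable over finitely many of these
realisations, so there is a finite tuple $m$ in $M$ with
\[e\in\acl(Ema)\quad\text{and}\quad\U(e/Bm)<\omega^\alpha.\]

Let $e'$ be an element of $\cb(em/aB)$. As $em\ind_{Ea}B$, it lies in
$\acl(Da)$. It is definable over a finite Morley sequence $(e_jm_j)_j$
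of $\stp(em/aB)$. The tuple $\bar m=(m_j)_j$ is independent from $aB$
over $E$, whence
\[\U(e'/B)=\U(e'/B\bar m)<\omega^\alpha.\]
Thus $\cb(em/aB)\subset E$. It follows that $e\ind_{Em}a$, so
$e\in\acl(Em)\subset M$, a contradiction.
\end{proof}

We can now show that the leading exponent of the rank of a canonical
base drops at each step of a chain. This takes the place of the growth
of final segments of words in \cite[Proposition 8.3]{BMZ}. By
superstability, the canonical base of the type of a finite tuple is
interalgebraic with a finite tuple, and we treat it as one.

\begin{theorem}\label{T:rank}
Let $T$ be superstable and trivial. Consider a chain $a_0,\ldots,a_n$
over $D$ with $a_n$ finite. Put $c=\cb(a_n/Da_0)$, and let $a_{n+1}$ be
the empty tuple. For $1\leq i\leq n$ and every ordinal $\alpha$,
\[\U(c/Da_{i+1})<\omega^{\alpha+1}\quad\Longrightarrow\quad
\U(c/Da_i)<\omega^\alpha.\]
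\end{theorem}

\begin{proof}
Put $B=Da_i\ldots a_n$. Since $c\in\acl(Da_0)$, Lemma \ref{L:chain}(a)
gives
\[\U(c/Da_i)=\U(c/B)\leq\U(c/Da_{i+1})<\omega^{\alpha+1}.\]
For $j=i$ and $j=i+1$, set
\[E_j=\{e\in\acl(Da_jc)\mid\U(e/B)<\omega^\alpha\}.\]
These sets do not change if $B$ is replaced by $B'=BE_iE_{i+1}$. By
Lemma \ref{L:based}, we have $c\ind_{E_j}B'$ for both values of $j$.
Hence $\cb(c/B')$ is contained in $E=E_i\cap E_{i+1}$, and in particular
$a_n\ind_Ec$.

Now $E\subset\acl(Da_0)$. For $i=n$ this is clear, and for $i<n$ it
follows from Lemma \ref{L:chain}(b) for the chain $a_1,\ldots,a_n$ over
$Da_0$. So $a_n\ind_{Ec}a_0$ by the definition of $c$, and transitivity
yields $a_n\ind_Ea_0$. Therefore $c$ lies in $E$, and
$\U(c/Da_i)=\U(c/B)<\omega^\alpha$.
\end{proof}

\begin{cor}\label{C:rank}
Let $T$ be a trivial superstable theory in which every real element has
Lascar rank less than $\omega^{N+1}$. Then $T$ is not $(N+1)$-ample. For
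$1\leq n\leq N$, it is $n$-tight with respect to the types of Lascar
rank less than $\omega^{N+1-n}$.

Consequently, for $N\geq1$ the least Lascar rank of an $N$-ample trivial
superstable theory is $\omega^N$.
\end{cor}

\begin{proof}
All finite imaginary tuples have rank less than $\omega^{N+1}$. It
suffices to consider chains with $a_n$ finite. For $n\leq N+1$, we apply
the theorem $n$ times and obtain $\U(c/Da_1)<\omega^{N+1-n}$. This
proves tightness. For $n=N+1$ it shows that $c$ lies in
$\acl(Da_0)\cap\acl(Da_1)=\acl(D)$, so the chain is not ample.

Thus an $N$-ample trivial superstable theory has an element of rank at
least $\omega^N$. The theory $\mathrm{PS}_N$ attains this value
\cite[Sections 7 and 8]{BMZ}.
\end{proof}

Triviality cannot be relaxed to local modularity.

\begin{prop}\label{P:modular}
There is a $2$-ample $\omega$-stable theory of Lascar rank at most
$\omega$ in which all regular types are locally modular.
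\end{prop}

\begin{proof}
Let $H$ be an infinite set of indeterminates, $K=\mathbb Q(H)$, and $V$
an infinite-dimensional $K$-vector space. Consider the structure with
sorts $H$ and $V$, the addition of $V$ and the action $H\times V\to V$.
A saturated elementary extension has the same form, because each
non-zero polynomial in distinct elements of $H$ acts bijectively. We
work in such an extension.

A permutation of $H$, together with a bijection between two bases of
$V$, induces an automorphism. So over a model $M$ there is just one
non-algebraic type in $H$, which is trivial, and just one type of a
vector outside the $K$-span of $V(M)$. All other vectors are definable
over $M\cup H$. Hence the theory is $\omega$-stable of Lascar rank at
most $\omega$, both types are regular, and every regular type is
non-orthogonal to one of them. Forking on the second type is linear
dependence modulo the span of $V(M)$, which is modular.

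Let $d$ be a real tuple, and let $u=(u_1,u_2)\in V^r\times V^r$ have
entries linearly independent over the vectors in $d$. We claim that, for
$z\in H\setminus\acl(du)$,
\[\acl(du)\cap\acl(d,z,u_1+zu_2)=\acl(d).\]
Take $e$ in the intersection. An independent realisation of
$\stp(u/d,z,u_1+zu_2)$ has the form $u'=u+(zw,-w)$, with $w\in V^r$
generic, and it has the same type as $u$ over $de$. Repeating this from
$u'$ with a new $z'\in H$ gives $u''=u+(zw+z'w',-w-w')$. Now
$e\in\acl(du'')$ and $u''\ind_du$, which proves the claim.

Let $b$ be a $2\times2$ matrix of linearly independent vectors, and let
$x\neq y$ in $H$. Put
\[a_0=\bigl(x,(1,x)\,b\bigr),\qquad a_1=b,\qquad
a_2=\bigl(y,b\,(1,y)^{\mathsf t}\bigr).\]
For condition (1) of Definition \ref{D:chain}, apply the claim first
with $d$ empty to the two rows of $b$, and then with $d=a_0$ to the two
entries of the second row. Condition (2) holds since $x\ind_by$.
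Finally, the vector $(1,x)\,b\,(1,y)^{\mathsf t}$ lies in the span of
the vectors of $a_0$ and in the span of those of $a_2$, so
$a_2\nind a_0$.
\end{proof}

\section{Curves and domains}\label{S:domains}

We now turn to surfaces, for which our general reference is \cite{FM}.
Let $S=S_{g,p}$ be the connected orientable surface of genus $g$ with
$p$ punctures, and assume that $\xi(S)=3g-3+p$ is positive. Note that
$|\chi(S)|=2g-2+p$.

A \emph{curve} is the isotopy class of a simple closed curve which
bounds neither a disc nor a once-punctured disc. Two curves \emph{cross}
if their geometric intersection number $\iota$ is positive, and are
\emph{disjoint} otherwise. A \emph{multicurve} is a set of pairwise
disjoint curves. It has at most $\xi(S)$ elements, with equality for
pants decompositions. The \emph{curve graph} $\C(S)$ joins distinct
curves if they are disjoint. For $S_{1,1}$ and $S_{0,4}$ one joins
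instead the curves with $\iota=1$ and $\iota=2$ respectively, and
obtains the Farey graph in both cases. Since also
$\C(S_{1,2})\cong\C(S_{0,5})$ by \cite{Lu}, and \eqref{E:d} respects
these isomorphisms, we exclude $S_{1,1}$ and $S_{1,2}$ as values of $S$.
From now on, $T$ is the theory of the graph $\C=\C(S)$, and $G$ is the
extended mapping class group of $S$.

A \emph{domain} is either an annulus around a curve, or a component $Y$
of the complement of a multicurve with $\xi(Y)\geq1$. We regard $Y$ as a
punctured surface. The \emph{curves of $Y$} are the vertices of $\C(Y)$,
and $\partial Y$ is the set of curves of $S$ bounding $Y$. For an
annulus, the core is both its only curve and its boundary. A curve
\emph{cuts} a domain $L$ if it crosses some curve of $L$. We write
$L\sqsubseteq L'$ if all curves of $L$ are curves of $L'$. Chains for
this order have bounded length. Two domains \emph{overlap} if each is
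cut by a boundary curve of the other. A set of curves of $L$
\emph{fills} $L$ if every curve which cuts $L$ crosses one of them. We
will use three elementary observations.
\begin{enumerate}[(D1)]
\item If a curve of $\C(Y)$ cuts $L$, then $L\sqsubseteq Y$ or a curve
in $\partial Y$ cuts $L$.
\item If a curve in $\partial L$ cuts $L'$, then $L\sqsubseteq L'$ or
they overlap. The curves of two overlapping domains together fill a
domain strictly larger than both.
\item Given a domain $W$ and a curve $u$, there are at most $\xi(S)$
maximal domains $L\sqsubseteq W$ not cut by $u$.
\end{enumerate}

Let $G_L$ be the group generated by the Dehn twists about the curves of
$L$ and of $\partial L$. It fixes every curve which does not cut $L$.
The group $G_S$ has finite index in $G$. More generally, the twists
about the curves disjoint from a finite tuple of curves generate a
subgroup of finite index in the stabiliser of that tuple.

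\begin{definition}
A \emph{residue} is a graph of one of the following kinds.
\begin{itemize}
\item The graph $\C(Y)$, for a non-annular domain $Y$. Its \emph{domain}
is $Y$ and its \emph{height} is $\xi(Y)$.
\item The graph $\C(Y,c)$ induced on the neighbours of $c$ in $\C(Y)$,
where $\xi(Y)=1$. It is a bi-infinite line. Its domain is the annulus
around $c$ and its height is $0$.
\end{itemize}
\end{definition}

A residue with domain $L$ is connected, and $G_L$ acts on it with
finitely many orbits. The neighbours of a vertex $x$ in $\C(Y)$ form at
most two residues of smaller height. These are $\C(Y,x)$ if $\xi(Y)=1$,
and otherwise the graphs $\C(Y')$ for the components $Y'$ of
$Y\setminus x$ which are not pairs of pants.

We rely on three deeper results.

\begin{fact}[{\cite[Theorem 1.1]{AL}}]\label{F:rigid}
Every finite set of curves lies in a finite subgraph of $\C$ all of
whose injective homomorphisms into $\C$ are induced by elements of $G$.
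\end{fact}

\begin{fact}[Subsurface projections, {\cite[Section 2]{MM2}}]
\label{F:proj}
For each domain $L$ there is a symmetric $G_L$-invariant function $d_L$
on pairs of curves cutting $L$, with values in $\mathbb N$, which
satisfies the triangle inequality. It is bounded on pairs with
$\iota\leq2$. On a residue with domain $L$, it agrees with the graph
distance up to multiplicative and additive constants. All constants
depend only on $S$.
\end{fact}

\begin{fact}[\cite{Iv,MM1}]\label{F:pA}
If finitely many curves fill a non-annular domain $Y$, then any non-zero
powers of their Dehn twists generate a group which contains a
pseudo-Anosov map of $Y$, and so has unbounded orbits on $\C(Y)$.
\end{fact}

By Fact \ref{F:rigid}, every $G$-orbit of finite tuples is definable
without parameters. So types of finite tuples in $\C^{\mathrm{eq}}$ are
isolated and correspond to $G$-orbits. In particular, an element of
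$\C^{\mathrm{eq}}$ is algebraic over such a tuple $a$ if and only if it
has a finite orbit under the stabiliser of $a$. There are finitely many
orbits of multicurves, and of pairs of curves with $\iota\leq2$. Hence
domains are imaginary elements, and boundaries, residues, cutting and
$\sqsubseteq$ are uniformly definable.

Take a large saturated elementary extension of $\C$ together with $G$,
$\mathbb N$ and all the data above. Its underlying graph $\M$ serves as
the monster model of $T$. Curves, domains, residues and the groups $G_L$
are now understood in this extension, and we call the original ones
\emph{standard}. Paths always have finite length. By transfer, the group
$G_L$ has finitely many orbits on a residue with domain $L$, and each
orbit meets every connected component. A residue is \emph{over} a model
$M$ if $Y$, or $Y$ and $c$, belong to $M$.

\begin{definition}
Write $u\sim_Lv$ if there is a finite sequence $u=u_0,\ldots,u_r=v$ of
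curves cutting $L$ with $\iota(u_j,u_{j+1})\leq2$. We call it an
\emph{$L$-path}. The domain $L$ \emph{separates} the curve $u$ from a
set $A$ if $u$ cuts $L$ and $u\sim_Lv$ holds for no curve $v$ in $A$.
\end{definition}

If $L\sqsubseteq L'$, then $u\sim_Lv$ implies $u\sim_{L'}v$. On a
residue with domain $L$, the $\sim_L$-classes are exactly the connected
components, by Fact \ref{F:proj}.

\begin{lemma}[Twisting Lemma]\label{L:twist}
Let $h\in G_L$, and let $K$ be a union of $\sim_L$-classes such that
$hK$ is equal to $K$ or disjoint from it. Then there is an automorphism
of $\M$ which agrees with $h$ on $K$ and fixes all curves outside
$K\cup hK$.
\end{lemma}

\begin{proof}
Apply $h$ on $K$, apply $h^{-1}$ on $hK$ if $hK\neq K$, and fix the
rest. This is a bijection. Of two adjacent curves, either both cut $L$
and lie in the same class, or one is fixed by $h$. So on every edge the
map agrees with $h$, with $h^{-1}$ or with the identity. The same is
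true of its inverse.
\end{proof}

\begin{lemma}\label{L:separate}
Let $M$ be a model.
\begin{enumerate}[(a)]
\item If $x$ lies in a residue over $M$ with domain $L$, then every
domain separating $x$ from $M$ is $\sqsubseteq L$.
\item A maximal domain separating a curve $u$ from $M$ lies in
$\acl(Mu)$.
\item Let $u_1$ and $u_2$ be disjoint curves, and let $L_j\in M$ be a
maximal domain separating $u_j$ from $M$. Then $L_1$ and $L_2$ do not
overlap.
\end{enumerate}
\end{lemma}

Part (c) is an analogue of Behrstock's inequality \cite{Be}.

\begin{proof}
(a) Let the residue be $\C(Y)$ or $\C(Y,c)$, and let $L'$ separate $x$
from $M$. The curves in $\partial Y$ lie in $M$ and are disjoint from
$x$, so they do not cut $L'$. By (D1), we have $L'\sqsubseteq Y$. In the
second case $c$ does not cut $L'$ either, so $L'$ is the annulus around
$c$.

(b) It suffices to show that such a domain $L$ lies in every model
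$M'\supset Mu$. Choose a minimal domain $W\in M'$ with $L\sqsubseteq W$,
and suppose that $W\neq L$. By maximality of $L$, there is a $W$-path
from $u$ to a curve in $M$, and we may take it in $M'$. Some curve $v$
on this path does not cut $L$. So $L$ is contained in a maximal domain
$W'\sqsubseteq W$ not cut by $v$. By (D3) we have $W'\in M'$, and
$W'\neq W$ since $v$ cuts $W$. This contradicts the choice of $W$.

(c) Suppose that they overlap. A curve $v\sim_{L_1}u_1$ must cut $L_2$.
Otherwise it is disjoint from $\partial L_2$, which contains a curve of
$M$ cutting $L_1$. Likewise, every $v\sim_{L_2}u_2$ cuts $L_1$. In
particular $u_1\sim_{L_2}u_2$.

Let $W$ be the domain filled by the curves of $L_1$ and $L_2$. By
maximality of $L_1$, there is a $W$-path from $u_1$ to $M$. Each of its
curves cuts $L_1$ or $L_2$. By induction along the path and the previous
paragraph, each of its curves $v$ satisfies both $v\sim_{L_1}u_1$ and
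$v\sim_{L_2}u_2$. For the last one this is a contradiction.
\end{proof}

\section{Forking in the curve graph}\label{S:forking}

We next identify the regular types of $T$. Stability is known, and total
triviality is proved in \cite{DKN} for a bi-interpretable structure. The
Twisting Lemma gives short proofs of what we need.

Let $X$ be a residue over a model $M$, with domain $L$. We call $x\in X$
and its type \emph{generic} over $M$ if $L$ separates $x$ from $M$.

\begin{prop}\label{P:forking}
\leavevmode
\begin{enumerate}[(a)]
\item The theory $T$ is $\omega$-stable.
\item If $x\in X$ is generic over $M$ and $B$ is a set of curves, then
$x\ind_MB$ if and only if $L$ separates $x$ from $B$.
\item Generic types are regular and trivial. Non-orthogonal ones have
the same domain.
\item Every regular type over an a-model $M$ is non-orthogonal to a
generic type of a residue over $M$. In particular, $T$ is trivial.
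\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $x$ and $x'$ lie in the same $G_L$-orbit on $X$ and that
$L$ separates both from a set of curves $A$. By the Twisting Lemma, they
have the same type over $A$. So the number of generic types of $X$ over
any model is at most the number of orbits.

If $x\in X$ is not generic over $M$, then $x\sim_Lv$ for some $v\in M$.
As $M$ is a model, $v\sim_Lx_0$ for some $x_0\in X\cap M$. Thus there is
a path $x_0,\ldots,x_r=x$ in $X$, and
\begin{itemize}
\item[($\dagger$)] each $x_{j+1}$ is algebraic over $Mx_j$ or lies in a
residue of smaller height with parameters in $\acl(Mx_j)$.
\end{itemize}
By induction on the height, a residue contains only countably many types
over a countable set. For $\C(S)$ this gives (a).

(b) If $x\ind_MB$ and $x\sim_Lb$ for some $b\in B$, then finite
satisfiability gives such a $b$ in $M$, which is impossible. In
particular, non-forking extensions of generic types to models are
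generic. Conversely, suppose that $L$ separates $x$ from $B$, and take a
model $M'\supset MB$. By what we just saw, some component of $X$ is
separated from $M'$. It contains an element $x'$ of the orbit of $x$,
and $\tp(x'/MB)=\tp(x/MB)$. The global non-forking extension of
$\tp(x'/M')$ is generic. It has therefore finitely many conjugates over
$M$, and does not fork over $M$.

(c) Let $y$ realise a forking extension of a generic type to a model
$M'$, and let $x$ realise the non-forking one. By (b), the class of $y$
meets $M'$ and that of $x$ does not. So $x\not\sim_Ly$ and
$x\ind_{M'}y$. This proves regularity, and triviality is immediate from
(b). If generic types with domains $L$ and $L'$ are non-orthogonal, then
over some model they have generic realisations $x$ and $x'$ which fork.
Then $x\sim_Lx'$, so $L$ separates $x'$ from that model. Lemma
\ref{L:separate}(a) gives $L\sqsubseteq L'$, and symmetry gives
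equality.

(d) Let $q$ be a stationary type orthogonal to all generic types. By
($\dagger$) and induction on the height, it is orthogonal to the type of
every element of a residue, over any set containing the parameters of
that residue. So it is orthogonal to all types of curves, hence to
itself, and is algebraic. A regular type over $M$ is thus non-orthogonal
to some generic type. It is based on a finite subset of $M$, and we can
conjugate the parameters of the residue into $M$ over the algebraic
closure of this set.
\end{proof}

The following lemma will control imaginaries in the lower bound.

\begin{lemma}\label{L:fix}
Let $Y$ be a standard non-annular domain filled by finitely many
standard curves. If $e\in\C^{\mathrm{eq}}$ is fixed by a non-zero power
of the twist about each of them, then every standard $h\in G_Y$ fixes
$e$.
\end{lemma}

\begin{proof}
Write $e=F(b)$, with $F$ definable without parameters and $b$ a tuple of
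standard curves. Let $K$ be the union of the $\sim_Y$-classes of
standard curves, so $hK=K$. By Fact \ref{F:pA} and saturation, some
$f\in G_Y$ fixes $e$ and moves a standard vertex of $\C(Y)$ an infinite
distance. By Fact \ref{F:proj}, no coordinate of $fb$ lies in $K$. The
automorphism $\tau$ given by the Twisting Lemma for $h$ and $K$ thus
fixes $fb$ and maps $b$ to $hb$. Hence
$he=\tau e=\tau F(fb)=F(fb)=e$.
\end{proof}

For the upper bound, we need to turn a failure of algebraicity into the
existence of certain curves.

\begin{definition}
Let $\sigma=\sigma_0\cup\dots\cup\sigma_m$ be a multicurve in a
non-annular domain $Y$, partitioned into non-empty sets. It is
\emph{loose} in $Y$ if there is a curve $\delta$ of $Y$ with the
following property: each $\zeta\in\sigma_i$ is crossed by a curve
$c_\zeta$ of $Y$ which is disjoint from $\delta$ and from
$\sigma_{\neq i}$.
\end{definition}

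\begin{prop}\label{P:loose}
Let $M$ be a model containing $Y$. Suppose that $Y$ separates no curve
of $\sigma$ from $M$, and that for each $i$ no curve of $\sigma_i$ is
algebraic over $M\sigma_{\neq i}$. Then $\sigma$ is loose in $Y$.
\end{prop}

\begin{proof}
Among the sets containing $M$ for which the second hypothesis holds,
choose one over which $\sigma$ has least Lascar rank. Extend it to a
model independently from $\sigma$, and call this model $M$ again. Then
\[\acl(M\sigma_i)\cap\acl(M\sigma_{\neq i})=M\quad\text{for all }i.\]
Indeed, adding to $M$ a new element of this intersection would change
none of the sets $\acl(M\sigma_{\neq j})$, but would lower the rank.

Fix $\zeta\in\sigma_i$. Choose an a-model $M'\supset M\sigma_{\neq i}$
independent from $\sigma_i$ over $M\sigma_{\neq i}$. Then
$\zeta\notin M'$ and $\acl(M\zeta)\cap M'=M$. By Fact
\ref{F:regular}(2) and Proposition \ref{P:forking}, there is a generic
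element $z$ of a residue over $M'$, with domain $Z$, such that
$z\sim_Z\zeta$. So $Z$ separates $\zeta$ from $M'$. It is maximal with
this property, by Lemma \ref{L:separate}(a) applied to $z$.

Let $L_\zeta\sqsupseteq Z$ be a maximal domain separating $\zeta$ from
$M$. By Lemma \ref{L:separate}(b), it lies in $\acl(M\zeta)$. It also
lies in $M'$. This is clear if $L_\zeta=Z$. Otherwise
$\zeta\sim_{L_\zeta}v$ for some $v\in M'$. Then $L_\zeta$ is a maximal
domain separating $v$ from $M$, and lies in $\acl(Mv)$. We conclude that
$L_\zeta\in M$.

Let $c_\zeta$ be a curve of $Z$ crossing $\zeta$. The curves of
$\sigma_{\neq i}$ lie in $M'$ and are disjoint from $\zeta$. So they do
not cut $Z$, and are disjoint from $c_\zeta$.

By Lemma \ref{L:separate}(a) and the first hypothesis, each $L_\zeta$ is
properly contained in $Y$. By Lemma \ref{L:separate}(c), no two of them
overlap. Choose a maximal one among them, and let $\delta$ be a curve of
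$Y$ in its boundary. By (D2), the curve $\delta$ cuts no $L_\zeta$, so
it is disjoint from every $c_\zeta$.
\end{proof}

\section{How ample a curve graph is}\label{S:degree}

We now prove formula \eqref{E:d}, beginning with the lower bound. The
first proposition takes place in the standard model.

\begin{prop}\label{P:lower}
Let $n\geq1$, and let $C_0,\ldots,C_n$ be non-empty finite sets of
curves such that the curves in $C_i$ are disjoint from those in $C_j$
whenever $|i-j|\geq2$. Suppose that each $C_i\cup\dots\cup C_j$ fills a
domain $Y_{i,j}$, which is non-annular for $i<j$. If $Y_{0,n}=S$, while
$Y_{1,n}\neq S$ and $Y_{0,n-1}\neq S$, then $T$ is $n$-ample.
\end{prop}

\begin{proof}
Put $L_i=Y_{0,i-1}$ and $R_i=Y_{i+1,n}$. Here $L_0$ and $R_n$ are empty,
with trivial groups, and $R_{-1}=S$. The groups $G_{L_i}$ and $G_{R_i}$
commute. Let $H_i$ be their product. Let $a_i$ consist of
$\partial L_i\cup\partial R_i$, of the imaginaries $L_i$ and $R_i$, and
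of a finite filling set for each remaining component of the complement
of this multicurve which is not a pair of pants. Then $H_i$ has finite
index in the stabiliser of $a_i$. Note that $G_{L_i}$ fixes $a_j$ for
$j\geq i$, that $G_{R_i}$ fixes $a_j$ for $j\leq i$, and that the twists
about curves in $C_i$ fix $a_{\neq i}$.

We check condition (2) of Definition \ref{D:chain}. Let $O$ be the orbit
of $a_{i+1}$ under the stabiliser of $a_0\ldots a_i$. It is invariant
under $G_{R_i}$. It is fixed pointwise by $G_{L_i}$, since this group
fixes $a_{i+1}$ and is normal in the stabiliser of $a_i$. So $H_i$ fixes
the canonical parameter of $O$, which therefore lies in $\acl(a_i)$. As
$O$ isolates $\tp(a_{i+1}/a_0\ldots a_i)$, this type does not fork over
$a_i$.

For condition (1), let $0\leq i<n$ and take $e$ in
$\acl(a_{i-1}a_i)\cap\acl(a_{i-1}a_{i+1})$, where $a_{-1}$ is empty. A
twist about a curve in $C_i\cup\dots\cup C_n$ fixes one of these two
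tuples, so a non-zero power of it fixes $e$. By Lemma \ref{L:fix}, the
group $G_{R_{i-1}}$ fixes $e$. For $i=0$ this gives
$e\in\acl(\emptyset)$. For $i>0$, the group $G_{L_{i-1}}$ fixes
$a_{i-1}a_i$. So $e$ has a finite orbit under $H_{i-1}$, and lies in
$\acl(a_{i-1})$. Condition (1) now follows from (2) and Fact
\ref{F:inter}.

Finally, $a_0$ contains a curve $u\in\partial R_0$ and $a_n$ contains a
curve $v\in\partial L_n$. Let $r$ be their distance in $\C$. The orbit
of $u$ is unbounded, so the ball of radius $r$ around $u$ has infinitely
many pairwise disjoint conjugates. It therefore divides over
$\emptyset$, and $a_n\nind a_0$.
\end{proof}

\begin{definition}
A pants decomposition $\sigma_0\cup\dots\cup\sigma_m$, partitioned into
non-empty sets with $m\geq1$, is \emph{linear} if for each
$1\leq i\leq m$ it has a pair of pants $P_i$ whose boundary curves are
exactly those in $\sigma_{i-1}\cup\sigma_i$. Each of the three holes of
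$P_i$ is then \emph{lower} (a side of a curve in $\sigma_{i-1}$),
\emph{upper} (a side of a curve in $\sigma_i$), or a puncture.
\end{definition}

\begin{cor}\label{C:lower}
The theory $T$ is $d$-ample, for $d$ as in \eqref{E:d}.
\end{cor}

\begin{proof}
If $g=0$, place the punctures $z_1,\ldots,z_p$ in this order on the
equator. For $0\leq i\leq p-3$, let $C_i$ consist of the curve
surrounding the segment from $z_{i+1}$ to $z_{i+2}$. These curves fill
$S$. Without the first or the last one, they lie in a disc which misses
two punctures.

If $p=0$, take curves $c_0,\ldots,c_{2g-1}$ such that consecutive ones
meet once and the others are disjoint, and put $C_i=\{c_i\}$. Their
complement is a disc. Without the first or the last one, it is an
essential annulus.

In the remaining cases, $S$ has a linear decomposition
$\sigma_0\cup\dots\cup\sigma_d$. For $g\geq2$, glue in a row a one-holed
torus, $p$ once-punctured annuli, $g-2$ two-holed tori and another
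one-holed torus. Cut along the gluing curves, along one curve in each
one-holed torus, and along two curves separating the holes in each
two-holed torus. This gives pairs of pants $P_1,\ldots,P_{2g-2+p}$. For
$g=1$, use a one-holed torus, $p-2$ once-punctured annuli and a
twice-punctured disc. This gives $P_1,\ldots,P_{p-1}$ and the disc.

Let $Y_{i,j}$ be the component containing
$\sigma_i\cup\dots\cup\sigma_j$ of the complement of the other
$\sigma_k$, and let $C_i$ fill $Y_{i,i}$. A curve which cuts none of
$Y_{i,i},\ldots,Y_{j,j}$ crosses neither $\partial Y_{i,j}$ nor the
pants decomposition $\sigma_i\cup\dots\cup\sigma_j$ of $Y_{i,j}$, and
does not belong to the latter. So it does not cut $Y_{i,j}$. Thus
$C_i\cup\dots\cup C_j$ fills $Y_{i,j}$, and Proposition \ref{P:lower}
applies in all cases.
\end{proof}

In the other direction, an ample chain produces nested domains.

\begin{prop}\label{P:nested}
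If $T$ is $n$-ample, there are standard domains
$Y_0\sqsupset Y_1\sqsupset\dots\sqsupset Y_n$, strictly decreasing, such
that the non-empty sets
\[\sigma_i=\partial Y_{i+1}\cap\C(Y_0)\qquad(0\leq i<n)\]
pairwise have no curve in common, and
$\sigma=\sigma_0\cup\dots\cup\sigma_{n-1}$ is loose in $Y_0$.
\end{prop}

\begin{proof}
By transfer, it is enough to find such domains in $\M$. By Lemma
\ref{L:chain}(d), there is an ample chain $a_0,\ldots,a_n$ over an
a-model $M_0$, with $a_n$ finite. We use Lemma \ref{L:common} with
generic types as representatives. We construct a-models
$M_0\subset\dots\subset M_n$ and elements $x_i$, each generic over $M_i$
in a residue over $M_i$, such that $a_0\ldots a_{i-1}\subset M_i$ and
\[a_i\ldots a_n\ind_{M_0a_0\ldots a_{i-1}}M_i,\qquad
x_i\nind_{M_i}a_i,\qquad x_i\ind_{M_ia_n}a_i\ldots a_n.\]
The lemma, applied to $a_n$ and $a_0$, gives $x_0$. Note that
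$x_0\nind_{M_0}a_n$.

Let $i<n$. The first condition ensures that $a_i,\ldots,a_n$ is a chain
over $M_i$. The third condition and Lemma \ref{L:chain}(a) give
$x_i\ind_{M_ia_{i+1}}a_i$. If also $x_i\ind_{M_ia_i}a_{i+1}$, then
$\cb(x_i/M_ia_ia_{i+1})$ would lie in
$\acl(M_ia_i)\cap\acl(M_ia_{i+1})=M_i$, against the second condition.
Choose an a-model $M_{i+1}\supset M_ia_i$ independent from
$x_ia_{i+1}\ldots a_n$ over $M_ia_i$. Then $x_i$ forks with $a_{i+1}$
over $M_{i+1}$. Lemma \ref{L:common} gives $x_{i+1}$ which forks with
both over $M_{i+1}$ and is independent from $a_{i+1}\ldots a_n$ over
$M_{i+1}x_i$. The three conditions for $i+1$ follow by transitivity.

Let $Y_i$ be the domain of the residue of $x_i$. We apply Proposition
\ref{P:forking}(b) twice. As $x_i$ forks with $M_{i+1}$ over $M_i$, the
domain $Y_i$ does not separate $x_i$ from $M_{i+1}$. As
$x_{i+1}\sim_{Y_{i+1}}x_i$, the domain $Y_{i+1}$ does. By Lemma
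\ref{L:separate}(a), it is properly contained in $Y_i$. It follows that
all $x_i$ are $\sim_{Y_0}$-equivalent to $x_0$. So are the curves of
$\sigma_i$, which meet $x_{i+1}$ at most twice. In particular, none of
them lies in $M_0$.

We have $a_{i+1}\ind_{M_0a_i}M_{i+1}$. Hence $\tp(x_{i+1}/M_{i+1})$ is
non-orthogonal to $\stp(a'/M_0a_i)$ for a finite subtuple $a'$ of
$a_{i+1}$, and so are all its conjugates over $\acl(M_0a_i)$. By Fact
\ref{F:regular}(2) and Proposition \ref{P:forking}(c), these conjugates
have only finitely many domains. Thus $Y_{i+1}$ and $\sigma_i$ are
algebraic over $M_0a_i$. By Lemma \ref{L:chain}(b), no curve of
$\sigma_i$ is algebraic over $M_0a_n\sigma_{\neq i}$. In particular, the
sets $\sigma_i$ have no common curves.

Choose a model $M\supset M_0a_n$ independent from $\sigma$ over
$M_0a_n$. Since $x_0\nind_{M_0}M$, the $\sim_{Y_0}$-class of $x_0$ meets
$M$. Proposition \ref{P:loose} shows that $\sigma$ is loose.
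\end{proof}

The next lemma explains why closed surfaces are exceptional in
\eqref{E:d}.

\begin{lemma}\label{L:pants}
Let $\sigma_0\cup\dots\cup\sigma_m$ be a loose linear decomposition of a
standard domain, in which both sides of a curve of $\sigma_0$ lie on
$P_1$. Then no $P_i$ has a puncture.
\end{lemma}

\begin{proof}
Take $\delta$ and the $c_\zeta$ witnessing looseness, and represent all
curves by hyperbolic geodesics. In $P_i$, an essential arc with both
ends on lower holes crosses every essential arc with both ends on upper
holes. Indeed, one of the two arcs joins a hole to itself, and the other
has no end on that hole. The curves $c_\zeta$, for $\zeta$ in
$\sigma_{i-1}$ and in $\sigma_i$, provide arcs of both kinds. So every
arc of $\delta$ in $P_i$ runs from a lower hole to an upper one.

The curve $\delta$ is not in the decomposition, since $c_\zeta$ crosses
$\zeta$. So it crosses a curve of some $\sigma_i$, and hence of every
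$\sigma_i$. In particular, $P_1$ has two lower holes, both met by
$\delta$.

Suppose that $i<m$ and that $P_i$ has two lower holes, both met by
$\delta$. Then $\sigma_i$ is a single curve $\zeta$. Gluing $P_i$ and
$P_{i+1}$ along it gives a four-holed sphere, in which $c_\zeta$ has two
holes on either side. Each lower hole of $P_i$ is joined to an upper
hole of $P_{i+1}$ by an arc of $\delta$, which avoids $c_\zeta$. So the
two lower holes lie on different sides of $c_\zeta$, and $P_{i+1}$ has
two upper holes, both met by $\delta$. If $i+2\leq m$, then $P_{i+2}$
again has two lower holes met by $\delta$. The lemma follows by
induction.
\end{proof}

We have now all that is needed for our second main result.

\begin{theorem}\label{T:curves}
Let $3g-3+p\geq1$. The theory of the curve graph of $S_{g,p}$ is
$d$-ample and not $(d+1)$-ample, for $d$ as in \eqref{E:d}.
\end{theorem}

\begin{proof}
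By Corollary \ref{C:lower}, it remains to show that $n\leq d$ whenever
$T$ is $n$-ample. Take $Y_i$ and $\sigma_i$ as in Proposition
\ref{P:nested}. Since $\sigma$ has at least $n$ curves,
\[n\leq\xi(Y_0)\leq\xi(S).\]
This settles the case $g=0$.

Define the \emph{level} of a component of $Y_0\setminus\sigma$ as the
largest $i$ such that it lies in $Y_i$. The curves of $\sigma$ bounding
a component of level $i$ belong to $\sigma_{i-1}\cup\sigma_i$. If $i<n$,
at least one of them belongs to $\sigma_i$, as $Y_i$ is connected. For
$1\leq i<n$, each curve of $\sigma_{i-1}$ bounds $Y_i$ and not
$Y_{i+1}$, so it bounds a component of level $i$. Choose one such
component $P_i$ for each of these levels. Every component has negative
Euler characteristic, whence
\[n-1\leq|\chi(Y_0)|\leq|\chi(S)|.\]
This settles the case $p=0$.

Suppose that $n-1=|\chi(Y_0)|$. Then $n\geq3$, because
$n\leq\xi(Y_0)$. The $P_i$ are pairs of pants, and there are no other
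components. So $Y_n$ is an annulus, every curve of $\sigma_{i-1}$ bounds
$P_i$, and the curves of $\sigma_0$ have both sides on $P_1$. Moreover,
every curve of $\sigma_i$ bounds $P_i$, for $1\leq i<n$. This is clear
for $i=n-1$. For smaller $i$, a counterexample would have both sides on
$P_{i+1}$, which is also bounded by another curve of $\sigma_i$ and by a
curve of $\sigma_{i+1}$, and so would have four holes. Thus $\sigma$ is
linear. By Lemma \ref{L:pants}, the surface $Y_0$ has no punctures, so
$Y_0=S$ and $p=0$. We conclude that $n\leq2g-2+p$ whenever $p\geq1$.

It remains to exclude $n=p$ when $g=1$ and $p\geq3$. In this case
$n=\xi(S)$. So $Y_0=S$, each $\sigma_i$ is a single curve, and $\sigma$
is a linear pants decomposition. Since $|\chi(S)|=n$, there is exactly
one pair of pants $P$ besides $P_1,\ldots,P_{n-1}$. The latter occupy
both sides of $\sigma_1,\ldots,\sigma_{n-2}$. So $P$ is bounded by
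$\sigma_0$ or by $\sigma_{n-1}$, and not by both, as these indices are
not consecutive. The definitions of loose and linear are symmetric under
reversing the order of the $\sigma_i$, so we may assume that $P$ is
bounded by $\sigma_{n-1}$. Then both sides of $\sigma_0$ lie on $P_1$,
and the third hole of $P_2$ is a puncture. This contradicts Lemma
\ref{L:pants}.
\end{proof}

\end{document}
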